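\documentclass[reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\dK}{d_{\mathrm{K}}}

\begin{document}

\title[Optimal `Many Interacting Worlds' approximations]{Optimal `Many Interacting Worlds' approximations for general potentials at all energy levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the `Many Interacting Worlds' (MIW) model, Loomis and Sethuraman constructed $N$-point sequences which approximate a fixed higher energy state of the harmonic oscillator at rate $\calO(\sqrt{\log N}/N)$ in Wasserstein-$1$ distance. We treat general one dimensional potentials and find the optimal rates. For every single-well potential, every eigenstate and every $N\geq2$, there are MIW sequences within Kolmogorov distance $12/N$ of the state. In each Wasserstein-$p$ distance, they come within an absolute factor of the best approximation by $N$ equally weighted points. For the $\ell$th oscillator state, the Wasserstein-$1$ distance has exact order $\sqrt{\ell+\log N}/N$, uniformly in $\ell$ and $N$. With finitely many wells, the constants depend only on the potential. For an arbitrary confining potential, we obtain the Kolmogorov rate $\calO(\log N/N)$ and the Wasserstein-$1$ rate $o((\log N)^2/N)$, and we show that neither can be improved.
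\end{abstract}

\maketitle

\section{Introduction}
Consider the time-independent Schr\"odinger equation in one dimension, in units where $\hbar^2=8m$,
\begin{equation}\label{eq:Sch}
-4\psi''+V\psi=E\psi .
\end{equation}
A particle in the state $\psi$ has position density $f=\psi^2$. The `Many Interacting Worlds' (MIW) model of Hall, Deckert and Wiseman \cite{HDW} replaces this density by finitely many `worlds' $x_1<\cdots<x_N$. These move classically, with potential energy
\begin{equation}\label{eq:H}
H=\sum_{n=1}^N V(x_n)+\sum_{n=1}^N\Big(\frac{1}{x_{n+1}-x_n}-\frac{1}{x_n-x_{n-1}}\Big)^2,
\end{equation}
where $x_0=-\infty$ and $x_{N+1}=\infty$. If the worlds are spread like quantiles of $f$, the reciprocal gaps are close to $Nf$ and the $n$th bracket is close to $f'(x_n)/f(x_n)$. The second sum is thus a discrete version of Bohm's quantum potential.

\subsection{General aims}
A basic test of the model is whether it reproduces the solutions of \eqref{eq:Sch}, and how accurately. Most rigorous work concerns the harmonic oscillator $V(x)=x^2$. McKeague and Levin \cite{ML} showed that the empirical distribution of the minimizer of $H$ converges to the Normal law. Chen and Th\`anh \cite{CT} proved that the Wasserstein-$1$ distance has order $\sqrt{\log N}/N$, and that the Kolmogorov distance lies between $1/(2N)$ and $55/N$. For related Stein's method bounds, see \cite{GS,MS}. The Maxwellian state and a Coulomb state were treated in \cite{MPS} and \cite{CW}, with modified interactions between worlds.

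The work closest to ours is that of Loomis and Sethuraman \cite{LS}. For the $\ell$th oscillator density $f$, they considered sequences on which the $n$th bracket in \eqref{eq:H} equals $f'(x_n)/f(x_n)$ exactly. They showed that these `MIW sequences' are approximate critical points of $H$. Their main theorem \cite[Theorem 2.4]{LS} is that, for fixed $\ell$, the empirical distributions converge at rate $\calO(\sqrt{\log N}/N)$ in Wasserstein-$1$ distance. In \cite[Section 2.1]{LS}, they ask for a lower bound, for other distances, for sequences that leave some intervals between zeros empty, and for non-harmonic potentials.

\subsection{Informal statement of results}
We answer these questions, with bounds that are mostly uniform in the energy level.
\begin{itemize}
\item[(a)] MIW sequences exist for any prescribed numbers of points between the zeros of $f$ (Theorem \ref{thm:exist}).
\item[(b)] For all single-well potentials and all states, a natural choice of these numbers gives Kolmogorov distance at most $12/N$ (Theorem \ref{thm:kolm}). All Wasserstein distances are then within an absolute factor of the best possible (Theorem \ref{thm:wass}). With finitely many wells, the same holds with constants depending only on $V$.
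\item[(c)] For the oscillator, the Wasserstein-$1$ distance has exact order $\sqrt{\ell+\log N}/N$, jointly in $\ell$ and $N$ (Corollary \ref{cor:osc}).
\item[(d)] If one assumes only that $V\to\infty$, the rate $1/N$ can fail. The optimal Kolmogorov rate in this class is $\log N/N$, and the optimal Wasserstein-$1$ rate is $o((\log N)^2/N)$ (Theorems \ref{thm:general} and \ref{thm:lower}).
\end{itemize}

\subsection{MIW sequences and higher energy functions}
Let $V$ be measurable and locally bounded on an interval $I=(\alpha,\beta)\subseteq\R$. We call $V$ \emph{single-well} if, for some $x_*\in[\alpha,\beta]$, it is nonincreasing on $(\alpha,x_*)$ and nondecreasing on $(x_*,\beta)$. Examples are convex potentials, square wells, the particle in a box, and radial Coulomb potentials. We call $V$ \emph{confining} if $I=\R$ and $V(x)\to\infty$ as $|x|\to\infty$. A confining $V$ has \emph{finitely many wells} if $\R$ splits into finitely many intervals on which $V$ is monotone, as for confining polynomials. Throughout, $V$ is single-well or confining.

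A \emph{higher energy function of order $\ell\geq0$} is a probability density $f=\psi^2$, where $\psi$ is a real solution of \eqref{eq:Sch} that tends to $0$ at both ends of $I$ and has exactly $\ell$ zeros $r_1<\cdots<r_\ell$ in $I$. For confining $V$, there is exactly one for each $\ell$, and the energies tend to infinity with $\ell$ \cite[Chapter 2]{BS}. Put $r_0=\alpha$ and $r_{\ell+1}=\beta$, and call $R_k=(r_k,r_{k+1})$, $0\leq k\leq\ell$, the \emph{regions} of $f$. On each region, $\eta=f'/f$ is locally Lipschitz and
\begin{equation}\label{eq:ric}
2\eta'+\eta^2=V-E\quad\text{almost everywhere.}
\end{equation}

For $N\geq2$ and $x_1<\cdots<x_N$, write $\Delta_n=x_{n+1}-x_n$ and $\zeta_n=1/\Delta_n$, so that $\zeta_0=\zeta_N=0$. Following \cite{LS}, we say that $(x_n)_{n=1}^N$ is an \emph{MIW sequence} of $f$ if its points lie in the regions of $f$ and
\begin{equation}\label{eq:MIW}
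\zeta_n-\zeta_{n-1}=\eta(x_n),\qquad 1\leq n\leq N.
\end{equation}
The equations for $n=1$ and $n=N$ are the boundary conditions at $\mp\infty$ of \cite{LS}.

\subsection{Proof ideas for the main theorems}
MIW sequences are the critical points of
\begin{equation}\label{eq:Pi}
\Pi=\prod_{n=1}^{N-1}\Delta_n\prod_{n=1}^N f(x_n),
\end{equation}
and this gives existence. The function $-\log\Pi$ is a standard particle discretization of relative entropy; see \cite{CMW}.

For the Kolmogorov bound, we apply the density approach to Stein's method \cite{CS} in each region and sum by parts, as in \cite[Proposition 5.3]{LS}. What remains is the error of the trapezoid rule on the mesh $(x_n)$. We estimate this error to second order. The terms not involving $V'$ are summable because of \eqref{eq:MIW}. The term involving $V'$ has one sign on each side of the well, and can be summed by parts again. Here we use that $f\eta'$ is monotone wherever $V$ is, which is Sonin's classical device \cite[\S7.31]{Sz}. The Wasserstein bounds follow by comparing each $x_n$ with the corresponding quantile.

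For arbitrary confining potentials, we take a maximizer of $\Pi$ and cover its range by $\calO(\log N)$ intervals on which $\eta$ varies little. Moving a point from one interval to another cannot increase $\Pi$, and this determines the number of points in each up to a bounded error. The lower bound rests on the fact that \eqref{eq:MIW} sees $\eta$ only at the points $x_n$. Changing $\eta$ between them moves mass without moving the sequence.

\subsection{Plan of the article}
Section \ref{sec:results} contains the statements and some remarks. The five theorems are proved in order in Sections \ref{sec:exist}--\ref{sec:lower}. The facts we need about solutions of \eqref{eq:Sch} are in Appendix \ref{sec:app}.

\section{Results}\label{sec:results}
Let $f$ be a higher energy function of order $\ell$. Let $P$ be the distribution with density $f$, let $F$ be its distribution function, and let $q=F^{-1}$. An \emph{allocation} is a list of integers $N_0,\ldots,N_\ell\geq0$ with sum $N\geq2$. A sequence has this allocation if $N_k$ of its points lie in $R_k$ for each $k$.

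\begin{theorem}\label{thm:exist}
For every allocation, there is an MIW sequence of $f$ with that allocation. It is unique if $\eta$ is strictly decreasing on each region, as it is for the harmonic oscillator.
\end{theorem}

Let $Q$ be the empirical distribution of $(x_n)_{n=1}^N$, and let $n(t)=\#\{1\leq n\leq N:x_n\leq t\}$. The Kolmogorov and Wasserstein-$p$ distances are given by
\[
\dK(Q,P)=\sup_t\Big|\frac{n(t)}{N}-F(t)\Big|,\qquad
d_p(Q,P)^p=\sum_{n=1}^N\int_{(n-1)/N}^{n/N}|q(u)-x_n|^p\,du .
\]
Also, $d_1(Q,P)=\int|n(t)/N-F(t)|\,dt$. The allocation fixes $n(t)$ at the zeros of $f$, and so it fixes
\[
D=\max_{0\leq k\leq\ell+1}|n(r_k)-NF(r_k)| .
\]
We call the allocation, and any sequence having it, \emph{balanced} if $n(r_k)=\lfloor NF(r_k)+\frac12\rfloor$ for all $k$. For each $\ell$ and $N$ there is exactly one balanced allocation, and it has $D\leq\frac12$.

\begin{theorem}\label{thm:kolm}
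Let $V$ be single-well. For every $\ell\geq0$ and $N\geq2$, every MIW sequence satisfies
\[
\max\big(D,\tfrac12\big)\leq N\dK(Q,P)\leq D+\tfrac{23}{2}.
\]
In particular, for balanced MIW sequences,
\[
\frac1{2N}\leq\dK(Q,P)\leq\frac{12}{N}.
\]
If instead $V$ has finitely many wells, the first display holds with $\frac{23}2$ replaced by a constant depending only on $V$.
\end{theorem}

Let $d_p^*(N)$ be the infimum of $d_p(Q,P)$ over the empirical distributions $Q$ of all $N$-tuples of real numbers. This is the error of best uniform approximation, studied in \cite{BJ,XB}.

\begin{theorem}\label{thm:wass}
There is an absolute constant $C$ such that, for every single-well $V$, every $\ell\geq0$, $N\geq2$ and $1\leq p<\infty$, every balanced MIW sequence satisfies
\[
d_p^*(N)\leq d_p(Q,P)\leq C\,d_p^*(N).
\]
If instead $V$ has finitely many wells, this holds with $C$ depending only on $V$.
\end{theorem}

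For the oscillator, we obtain the dependence on both parameters explicitly.

\begin{corollary}\label{cor:osc}
Let $V(x)=x^2$ on $\R$. There are absolute constants $c,C>0$ such that, for all $\ell\geq0$, $N\geq2$ and all allocations, the MIW sequence satisfies
\[
c\,\frac{\sqrt{\ell+\log N}}{N}\leq d_1(Q,P)\leq C(1+D)\frac{\sqrt{\ell+\log N}}{N}.
\]
\end{corollary}

Finally, we drop all assumptions on the shape of the potential.

\begin{theorem}\label{thm:general}
Let $V$ be any confining potential and fix $\ell\geq0$. There are balanced MIW sequences, one for each $N$, such that as $N\to\infty$,
\[
\dK(Q,P)=\calO\Big(\frac{\log N}{N}\Big),\qquad d_1(Q,P)=o\Big(\frac{(\log N)^2}{N}\Big).
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ with the following property. Given any sequence $\varepsilon_N\to0$, there is a smooth confining potential whose ground state has exactly one MIW sequence for each $N\geq2$, and for infinitely many $N$,
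\[
\dK(Q,P)\geq c\,\frac{\log N}{N},\qquad d_1(Q,P)\geq\varepsilon_N\frac{(\log N)^2}{N}.
\]
\end{theorem}

\subsection{Remarks}
1. The allocation in \cite[Theorem 2.4]{LS} is $N_k=\lfloor NP(R_k)\rfloor$ for $k<\ell$, and it has $D\leq\ell$. So Corollary \ref{cor:osc} contains that theorem, together with a matching lower bound. Balancing removes the factor $1+D$. Empty regions cannot be avoided when $N\leq\ell$, and they require no change in the definition \eqref{eq:MIW}.
\smallskip

2. For $V\in C^1$, the sequences above are approximate critical points of $H$ in the sense of \cite[Theorem 2.5]{LS}, for the same reason as there. Let $t\in I$ with $f(t)>0$, and let $n=n(t)$. If $\dK(Q,P)\to0$, then $x_{n\pm1}\to t$. For large $N$, \eqref{eq:MIW} and Taylor's theorem give
\[
\partial_{x_n}H=V'(x_n)-2\eta(x_n)\eta'(x_n)-\eta''(\xi_-)-\eta''(\xi_+)
\]
for some $\xi_\pm\in(x_{n-1},x_{n+1})$. By \eqref{eq:ric}, this tends to $0$.
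\smallskip

3. Exact critical points are not available for the excited oscillator states. Let $\bar x$ be the mean of the $x_n$. For $V(x)=x^2$,
\[
H=N\bar x^2+\frac1N\sum_{i<j}\Big(\sum_{n=i}^{j-1}\frac1{\zeta_n}\Big)^2+\sum_{n=1}^N(\zeta_n-\zeta_{n-1})^2 .
\]
This is strictly convex in the coordinates $(\bar x,\zeta_1,\ldots,\zeta_{N-1})\in\R\times(0,\infty)^{N-1}$. Hence the ground state is the only increasing critical point of $H$.
\smallskip

4. We have not optimized the constants, nor determined how they depend on a potential with several wells. Our results concern stationary states only, and not the time evolution of the model.

\section{Proof of Theorem \ref{thm:exist}: Existence of MIW sequences}\label{sec:exist}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $\Omega\subset\R^N$ be the open convex set of increasing sequences with the given allocation. On $\Omega$,
\[
\partial_{x_n}\log\Pi=\zeta_{n-1}-\zeta_n+\eta(x_n),
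\]
so the MIW sequences are the critical points of $\Pi$. Extend $f$ by zero outside $I$. Then $\Pi$ is continuous, positive on $\Omega$, and zero on $\partial\Omega$. It tends to zero at infinity, because $f$ decays exponentially by Lemma \ref{lem:shape}(b). Hence $\Pi$ attains a maximum in $\Omega$.

If $\eta$ is strictly decreasing on each region, then $\log\Pi$ is strictly concave on $\Omega$ and has only one critical point. For the oscillator, $\eta(x)=-x+2\sum_k(x-r_k)^{-1}$ has this property.
\end{proof}

We will often consider the points $y_1<\cdots<y_m$ of an MIW sequence that lie in a given interval. Then $y_0$ and $y_{m+1}$ denote their neighbors in the full sequence, possibly infinite. We use the local labels $\Delta_j=y_{j+1}-y_j$, $\zeta_j=1/\Delta_j$ and $\eta_j=\eta(y_j)$. The intervals $[y_j,y_{j+1}]$, $1\leq j<m$, are called \emph{cells}.

\begin{lemma}\label{lem:gaps}
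Let $J$ be an interval on which $f>0$ and $\eta$ is nonincreasing. Let $y_1<\cdots<y_m$ be the points of an MIW sequence in $J$.
\begin{itemize}
\item[(a)] $f(x)\leq ef(y_j)$ for $x\in J\cap[y_{j-1},y_{j+1}]$.
\item[(b)] $\Delta_j|\eta|\leq\max\big(\frac1j,\frac1{m-j}\big)\leq1$ on the $j$th cell.
\item[(c)] $\Delta_{j-1}-\Delta_j=\eta_j\Delta_{j-1}\Delta_j$ and $\frac12\leq\Delta_{j-1}/\Delta_j\leq2$ for $1<j<m$.
\item[(d)] The nonnegative numbers $\sigma_j=\Delta_j(\eta_j-\eta_{j+1})$, $1\leq j<m$, have sum at most $2$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:MIW}, $-\zeta_{j-1}\leq\eta_j\leq\zeta_j$. Since $\log f$ is concave on $J$, we get $\log f(x)-\log f(y_j)\leq\eta_j(x-y_j)\leq1$ for $x$ as in (a).

For (b), note that $\zeta_j=\zeta_0+\sum_{i\leq j}\eta_i\geq j\eta_j$ and $\zeta_j=\zeta_m-\sum_{i>j}\eta_i\geq-(m-j)\eta_{j+1}$, while $\eta_{j+1}\leq\eta\leq\eta_j$ on the cell.

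The identity in (c) restates \eqref{eq:MIW}. With (b), it gives $\Delta_{j-1}/\Delta_j=1+\eta_j\Delta_{j-1}\leq2$ and $\Delta_j/\Delta_{j-1}=1-\eta_j\Delta_j\leq2$.

Finally, for $m\geq2$, summation by parts and (b), (c) give
\[
\sum_{j=1}^{m-1}\sigma_j=\eta_1\Delta_1-\eta_m\Delta_{m-1}-\sum_{j=2}^{m-1}\eta_j^2\Delta_{j-1}\Delta_j\leq2.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:kolm}: Kolmogorov distance}\label{sec:kolm}
Fix a region $R=(a,b)$ and a point $t\in R$. Let $y_1<\cdots<y_m$ be the points of the MIW sequence in $R$, and let $\nu(t)$ be the number of them in $(a,t]$. Let $G$ be the distribution function of $P$ conditioned on $R$. Then
\[
n(t)-NF(t)=(1-G(t))\big(n(a)-NF(a)\big)+G(t)\big(n(b)-NF(b)\big)+\nu(t)-mG(t),
\]
and so
\begin{equation}\label{eq:local}
|n(t)-NF(t)|\leq D+|\nu(t)-mG(t)|.
\end{equation}
We must bound the last term. It vanishes when $m=0$, so assume $m\geq1$.

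\subsection{A Stein identity}
On $R$, define
\[
g(x)=\frac{G(x\wedge t)\,\big(1-G(x\vee t)\big)}{G'(x)},\qquad\phi=\eta g .
\]
The function $g$ is positive and locally Lipschitz, and it solves the Stein equation
\begin{equation}\label{eq:stein}
g'+\phi=1_{\{x\leq t\}}-G(t),\qquad x\neq t.
\end{equation}
Write $\langle\cdot\rangle_j$ for the average over the $j$th cell. The trapezoid error of $\phi$ on that cell is
\[
T_j=\tfrac12\big(\phi(y_j)+\phi(y_{j+1})\big)-\langle\phi\rangle_j .
\]

\begin{lemma}\label{lem:identity}
For some $\theta\in[0,1]$,
\begin{equation}\label{eq:identity}
\nu(t)-mG(t)=\Big[\theta-G(t)-\frac{\phi(y_1)+\phi(y_m)}2\Big]+\big[\zeta_mg(y_m)-\zeta_0g(y_1)\big]-\sum_{j=1}^{m-1}T_j .
\end{equation}
If $|\phi|,|g'|\leq A$ on $R$, then the second bracket lies in $[-A,A]$.
\end{lemma}

\begin{proof}
By \eqref{eq:MIW} and summation by parts,
\[
\sum_{j=1}^m\phi(y_j)=\sum_{j=1}^m(\zeta_j-\zeta_{j-1})g(y_j)=\zeta_mg(y_m)-\zeta_0g(y_1)-\sum_{j=1}^{m-1}\langle g'\rangle_j .
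\]
Insert \eqref{eq:stein}, and note that $\theta=\nu(t)-\sum_{j<m}\langle1_{\{x\leq t\}}\rangle_j$ lies in $[0,1]$. This gives \eqref{eq:identity}.

If $\zeta_0\neq0$, then $a$ is a zero of $\psi$ and $\zeta_0\leq1/(y_1-a)$. Since $\eta\to\infty$ at $a$, we have $g=\phi/\eta\to0$ there. Hence $g(y_1)\leq A(y_1-a)$, and $0\leq\zeta_0g(y_1)\leq A$. Likewise $0\leq\zeta_mg(y_m)\leq A$.
\end{proof}

\begin{lemma}\label{lem:g}
If $\eta$ is nonincreasing on $R$, then $-G(t)\leq\phi\leq1-G(t)$ and $|g'|\leq1$ on $R$.
\end{lemma}

\begin{proof}
Since $G''=\eta G'$ and $\eta$ is nonincreasing,
\begin{equation}\label{eq:mills}
\eta(x)G(x)\leq\int_a^xG''\leq G'(x),\qquad-\eta(x)(1-G(x))\leq-\int_x^bG''\leq G'(x).
\end{equation}
Thus $0\leq\phi(x)\leq1-G(x\vee t)$ where $\eta(x)\geq0$, and $0\leq-\phi(x)\leq G(x\wedge t)$ where $\eta(x)\leq0$. The bound on $g'$ follows from \eqref{eq:stein}.
\end{proof}

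\subsection{Bound on the trapezoid errors}
The next proposition is the main estimate.

\begin{proposition}\label{prop:trap}
Let $J\subseteq R$ be an open interval on which $\eta$ is nonincreasing and $V$ is single-well. Let $A\geq1$. Suppose that, on $J$, $|g'|\leq A$ and $\phi$ takes values in an interval of length $A$ containing $0$. Then the sum of $|T_j|$ over the cells contained in $J$ is at most $\frac{19}{2}A$.
\end{proposition}

\begin{proof}
Relabel the points in $J$ as $y_1<\cdots<y_m$, so that Lemma \ref{lem:gaps} applies. Take $V$ right-continuous, and put $\omega=\frac12(\eta^2+E-V)$. By \eqref{eq:ric}, $\omega=-\eta'$ almost everywhere, and so $\omega\geq0$.

\medskip\noindent{\bf Step 1: The second derivative of $\phi$.}
We have $(f\eta^2)'=f\eta(V-E)$ by \eqref{eq:ric}. Hence, as measures on $J$,
\begin{equation}\label{eq:sonin}
d(f\omega)=-\tfrac12f\,dV .
\end{equation}
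Let $\mu=-\frac12g\,dV$. Writing $\omega g=(f\omega)(g/f)$, we get
\begin{equation}\label{eq:mu}
d(\omega g)=\mu+\omega(g'-\phi)\,dx .
\end{equation}
Now $\phi'=\eta g'-\omega g$, and $dg'=-\phi'\,dx-\delta_t$ by \eqref{eq:stein}. Therefore
\[
d\phi'=-\mu-\big(2\omega(g'-\phi)+\eta^2g'\big)\,dx-\eta(t)\delta_t .
\]
Let $J_j=(y_j,y_{j+1})$. Two integrations by parts give $T_j=\frac1{2\Delta_j}\int_{J_j}(x-y_j)(y_{j+1}-x)\,d\phi'$, so $8|T_j|\leq\Delta_j|d\phi'|(J_j)$. Since $\Delta_j\int_{J_j}\omega=\sigma_j$, Lemma \ref{lem:gaps}(b) yields
\begin{equation}\label{eq:Tj}
8|T_j|\leq\Delta_j|\mu|(J_j)+4A\sigma_j+A\Big(\frac1{j^2}+\frac1{(m-j)^2}\Big)+1_{\{t\in J_j\}} .
\end{equation}

\noindent{\bf Step 2: The measure $\mu$ on one side of the well.}
Let $x_*$ be the bottom of the well, and let $y_1,\ldots,y_i$ be the points that are at most $x_*$. We consider the cells $1\leq j\leq i-2$, assuming there are any. On $[y_1,y_i)$ we have $\mu\geq0$, and $f\omega$ is nondecreasing by \eqref{eq:sonin}. With Lemma \ref{lem:gaps}(a), this gives $\omega(y_j)\leq e\,\omega(x)$ for $x\in J_j$ and $j<i$. Integrating over $J_j$ and using Lemma \ref{lem:gaps}(c),
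\begin{equation}\label{eq:omega}
\Delta_{j-1}\omega(y_j)\leq2\Delta_j\omega(y_j)\leq2e(\eta_j-\eta_{j+1}),\qquad1<j<i .
\end{equation}
Put $B_j=\omega(y_j)g(y_j)\geq0$. By \eqref{eq:mu}, $\Delta_j\mu(J_j)\leq\Delta_j(B_{j+1}-B_j)+2A\sigma_j$ for $j\leq i-2$. Summing by parts,
\[
\sum_{j=1}^{i-2}\Delta_j\mu(J_j)\leq\Delta_{i-2}B_{i-1}+\sum_{j=2}^{i-2}B_j(\Delta_{j-1}-\Delta_j)+2A\sum_{j=1}^{i-2}\sigma_j .
\]
In the middle sum, Lemma \ref{lem:gaps}(c) and \eqref{eq:omega} give
\[
B_j(\Delta_{j-1}-\Delta_j)=\phi(y_j)\,\omega(y_j)\Delta_{j-1}\Delta_j\leq2eA\sigma_j .
\]
For the first term, \eqref{eq:omega} and Lemma \ref{lem:gaps}(b) give
\begin{align*}
\Delta_{i-2}B_{i-1}&\leq2e\,g(y_{i-1})(\eta_{i-1}-\eta_i)\\
&=2e\big[\phi(y_{i-1})-\phi(y_i)+\eta_i\big(g(y_i)-g(y_{i-1})\big)\big]\leq4eA .
\end{align*}
Altogether,
\[
\sum_{j=1}^{i-2}\Delta_j|\mu|(J_j)\leq4eA+(2e+2)A\sum_{j=1}^{i-2}\sigma_j .
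\]

\noindent{\bf Step 3: Conclusion.}
After reflection, Step 2 also applies to the cells to the right of $x_*$, other than the first one. At most three cells are left out, and each of these has $|T_j|\leq A$ by the assumption on $\phi$. Over the other cells, Lemma \ref{lem:gaps}(d) shows that $\sum\Delta_j|\mu|(J_j)\leq(12e+4)A$. Summing \eqref{eq:Tj}, we conclude that
\[
\sum_{j=1}^{m-1}|T_j|\leq3A+\frac A8\Big(12e+4+8+\frac{\pi^2}3+1\Big)<\frac{19}2A.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:kolm}}
The lower bound holds by the definition of $D$, and because $F$ is continuous while $n(t)$ has unit jumps.

Let $V$ be single-well. By Lemma \ref{lem:shape}(a), $\eta$ is nonincreasing on $R$. By Lemmas \ref{lem:identity} and \ref{lem:g}, both brackets in \eqref{eq:identity} lie in $[-1,1]$. Proposition \ref{prop:trap} applies with $J=R$ and $A=1$. Hence $|\nu(t)-mG(t)|\leq\frac{23}2$, and \eqref{eq:local} gives the upper bound.

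Now let $V$ have finitely many wells. By Lemma \ref{lem:shape}(c), for all but finitely many $\ell$, $\eta$ is nonincreasing on every region. For these $\ell$ we argue as above, applying Proposition \ref{prop:trap} on each open interval of monotonicity of $V$ in $R$. Each endpoint of such an interval lies in at most two cells, and these have $|T_j|\leq1$. The resulting bound depends only on the number of intervals.

For each of the remaining $\ell$, take $a<a'<b'<b$ as in Lemma \ref{lem:shape}(c). We have $|\phi|\leq|\eta|G(1-G)/G'$. The right side does not depend on $t$. It is continuous on $[a',b']$, and it is at most $1$ elsewhere in $R$, as in \eqref{eq:mills}. So $\phi$ and $g'$ are bounded on $R$, uniformly in $t$. This bounds the brackets in \eqref{eq:identity}, as well as $T_j$ for the at most four cells containing $a'$ or $b'$. Proposition \ref{prop:trap} handles the cells in $(a,a')$ and in $(b',b)$. The cells in $[a',b']$ contribute at most $\int_{a'}^{b'}|\phi'|$, and $\phi'=\eta g'+\eta'g$ is bounded there uniformly in $t$. \qed

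\section{Proof of Theorem \ref{thm:wass}: Wasserstein distances}\label{sec:wass}

\subsection{Comparison with quantiles}
In this subsection, the MIW sequence is balanced. Constants are absolute if $V$ is single-well, and depend only on $V$ if it has finitely many wells.

\begin{lemma}\label{lem:Gamma}
There is a constant $\Gamma\geq1$ such that $\dK(Q,P)\leq\Gamma/N$ and, in each region $R=(a,b)$:
\begin{itemize}
\item[(a)] $f(x)\leq\Gamma f(x_n)$ whenever $x_n\in R$ and $x\in R\cap[x_{n-1},x_{n+1}]$;
\item[(b)] $h\leq f\circ q\leq\Gamma h$ on $(F(a),F(b))$ for some positive concave function $h$.
\end{itemize}
\end{lemma}

\begin{proof}
The bound on $\dK$ is Theorem \ref{thm:kolm}. If $\eta$ is nonincreasing on $R$, then (a) is Lemma \ref{lem:gaps}(a), and $f\circ q$ is itself concave since $(f\circ q)'=\eta\circ q$.

This leaves finitely many regions, for a potential with finitely many wells. Take $a',b'$ from Lemma \ref{lem:shape}(c), and let $\Gamma_0=\max_Rf/\min_{[a',b']}f$. If the segment from $x_n$ to $x$ misses $[a',b']$, then Lemma \ref{lem:gaps}(a) gives (a). Otherwise, let $z$ be its first point in $[a',b']$; then $f(x)\leq\Gamma_0f(z)\leq e\Gamma_0f(x_n)$. For (b), replace $f\circ q$ on $[F(a'),F(b')]$ by the constant $f(a')=f(b')$. The result is concave and is within a factor $\Gamma_0$ of $f\circ q$.
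\end{proof}

Let $U_n=[\frac{n-3/4}N,\frac{n-1/4}N]$, and let $s_n$ be the length of the interval $q(U_n)$.

\begin{proposition}\label{prop:point}
There is a constant $C_0$ such that, for each $n$, some $w_n\in q(U_n)$ satisfies $|x_n-w_n|\leq C_0s_n$.
\end{proposition}

\begin{proof}
Let $R=(a,b)$ be the region containing $x_n$, and put $\delta=\min(P(R),1/N)$. Since the allocation is balanced, the center of $U_n$ lies in $[F(a),F(b)]$. So $U_n\cap[F(a),F(b)]$ has length at least $\delta/4$. Let $v$ be its midpoint and $w_n=q(v)$. Concavity and positivity give $h\leq2h(v)$ on $(v-\delta/8,v+\delta/8)$. Hence, by Lemma \ref{lem:Gamma}(b),
\[
s_n\geq\int_{v-\delta/8}^{v+\delta/8}\frac{du}{f(q(u))}\geq\frac{\delta}{8\Gamma f(w_n)} .
\]

The Kolmogorov bound gives $|n(w_n)-n|\leq\Gamma+1$ and $|F(x_n)-v|\leq(\Gamma+1)/N$. As also $|F(x_n)-v|\leq P(R)$, we have $|F(x_n)-v|\leq(\Gamma+1)\delta$. At most $\Gamma+2$ applications of Lemma \ref{lem:Gamma}(a) give $f(w_n)\leq\Gamma^{\Gamma+2}f(x_n)$. By Lemma \ref{lem:Gamma}(b), between $v$ and $F(x_n)$ we then have
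\[
f\circ q\geq\Gamma^{-1}\min\big(f(w_n),f(x_n)\big)\geq\Gamma^{-\Gamma-3}f(w_n).
\]
Therefore $|x_n-w_n|\leq(\Gamma+1)\Gamma^{\Gamma+3}\delta/f(w_n)\leq8(\Gamma+1)\Gamma^{\Gamma+4}s_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wass}]
Let $z_1\leq\cdots\leq z_N$ be arbitrary. Let $\|\cdot\|_n$ be the $L^p$ norm for the uniform probability on $(\frac{n-1}N,\frac nN)$. On either the first or the last quarter of this interval, $|q-z_n|$ is at least the distance from $z_n$ to the farther endpoint of $q(U_n)$. Thus
\[
4\|q-z_n\|_n\geq\max\big(s_n/2,\,|z_n-w_n|\big).
\]
By Proposition \ref{prop:point},
\[
\|q-x_n\|_n\leq\|q-z_n\|_n+|z_n-w_n|+C_0s_n\leq(5+8C_0)\|q-z_n\|_n .
\]
Take $p$th powers, sum over $n$, and minimize over $(z_n)$.
\end{proof}

\subsection{The harmonic oscillator: Proof of Corollary \ref{cor:osc}}
Here $f=p_\ell^2\,\Phi'/\ell!$, where $p_\ell$ is the monic Hermite polynomial and $\Phi$ is the standard Normal distribution function. We have $E=4\ell+2$ and $\int x^2f=E/2$. By Lemma \ref{lem:ric}, the zeros of $f$ lie in $[-\sqrt E,\sqrt E]$, and $-\eta(x)\geq\sqrt{x^2-E}$ for $x>\sqrt E$.

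\medskip\noindent{\bf Upper bound.}
We first bound $x_N$, in the manner of \cite{CT} and \cite[Lemma 4.2]{LS}. Let $t_0^2=4E/3$, so that $-\eta(x)\geq x/2$ for $x\geq t_0$. Since $\eta(x_1)=\zeta_1>0$, we have $x_1<t_0$. If $x_{n+1}\geq t_0$, then $\zeta_n=-\sum_{i>n}\eta(x_i)\geq(N-n)x_{n+1}/2$, and so
\[
x_{n+1}^2-(x_n\vee t_0)^2\leq2x_{n+1}\Delta_n\leq\frac4{N-n}.
\]
Summing gives $x_N\leq T$, where $T^2=t_0^2+4(1+\log N)$. By symmetry of $f$, also $x_1\geq-T$.

For $x\geq t_0$, the argument of \eqref{eq:mills} gives $f/(1-F)\geq-\eta\geq x/2$. Hence $1-F(x)\leq e^{-(x^2-t_0^2)/4}$ and $\int_T^\infty(1-F)\leq1/N$. It follows that $d_1(Q,P)\leq2T\dK(Q,P)+2/N$, and Theorem \ref{thm:kolm} gives the upper bound.

\medskip\noindent{\bf Lower bound.}
Let $Z=\{x:\operatorname{dist}(NF(x),\Z)\geq\frac1{12}\}$, and let $|Z|$ be its Lebesgue measure. Then $P(Z)=\frac56$. Since $n(t)$ is an integer, $d_1(Q,P)\geq|Z|/(12N)$.

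The function $f\omega=2(\psi')^2+\frac12(E-x^2)f$ is smooth on $\R$, vanishes at infinity, and has derivative $-xf$ by \eqref{eq:sonin}. It is therefore at most $\int_0^\infty xf\leq\frac12\sqrt{E/2}$. This shows that $f\leq3/\sqrt E$ on $\{x^2\leq3E/4\}$. By Markov's inequality this set has probability at least $\frac13$, so its intersection with $Z$ has probability at least $\frac16$. Hence
\begin{equation}\label{eq:Z}
|Z|\geq\sqrt E/18 .
\end{equation}

Next, let $t_1=2\sqrt E$ and $t_2=\Phi^{-1}(1-1/N)$, and suppose $t_2>t_1$. For $x\geq t_1$ we have $p_\ell(x)^2\geq E^\ell\geq\ell!$, so $f\geq\Phi'$ there, and $F(t_2)\leq1-1/N$. The shift $u\mapsto u+1/(2N)$ maps $F([t_1,t_2]\setminus Z)$ into $F(Z)$. Since $f$ decreases on $[t_1,\infty)$, the shift does not decrease $q'$. Thus $|[t_1,t_2]\setminus Z|\leq|Z|$, and $t_2-t_1\leq2|Z|$. This last inequality is trivial if $t_2\leq t_1$.

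With \eqref{eq:Z}, we get $t_2\leq38|Z|$. As $t_2\sim\sqrt{2\log N}$, this bound and \eqref{eq:Z} give $|Z|\geq c\sqrt{\ell+\log N}$. \qed

\section{Proof of Theorem \ref{thm:general}: Arbitrary confining potentials}\label{sec:general}
Let $(x_n)_{n=1}^N$ maximize $\Pi$ among balanced sequences. By Section \ref{sec:exist}, it is an MIW sequence. We take $N$ large, and constants may depend on $f$. Fix $L$ such that $V-E\geq1$ for $|x|\geq L$. By Lemma \ref{lem:ric},
\begin{equation}\label{eq:tail}
\eta\leq-1\ \text{ on }[L,\infty),\qquad\eta\geq1\ \text{ on }(-\infty,-L].
\end{equation}
Fix a region $R$.

\subsection{Blocks}
We call a bounded interval $B=(u,v]$ a \emph{block} if $[u,v]\subset R$ and
\[
|B|\sup_B|\eta|\leq\tfrac14,\qquad|B|\int_B|\eta'|\leq1 .
\]
On a block, $f$ varies by a factor of at most $e^{1/4}$. Cutting a block in two gives two blocks.

\begin{lemma}\label{lem:cover}
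For $0<\varepsilon\leq\frac12$, the set $\{x\in R:f(x)\geq\varepsilon\}$ lies in an interval which is a disjoint union of $\calO(\log(1/\varepsilon))$ blocks.
\end{lemma}

\begin{proof}
A fixed compact subinterval of $R$ needs a fixed number of blocks, so we consider the ends of $R$. By symmetry, it is enough to treat a finite left end and an infinite right end.

Near a finite end $a$, we have $|\eta|\leq3/(x-a)$, and so $|\eta'|\leq5/(x-a)^2$ by \eqref{eq:ric}. Thus $(a+s,a+\frac{13}{12}s]$ is a block for small $s$. Also, $f(x)\geq\varepsilon$ forces $x-a\geq c\sqrt\varepsilon$. So $\calO(\log(1/\varepsilon))$ blocks suffice at this end.

On $[L,\infty)$, both $|\psi|$ and $|\psi'|$ decrease to zero. Make a cut each time $\log|\psi\psi'|$ has dropped by $\frac1{10}$. On each piece $B$, we have $\int_B|\eta|\leq\frac15$, and $\log|\eta|$ has total variation at most $\frac1{10}$. Hence $|B|\sup_B|\eta|\leq\frac15e^{1/10}<\frac14$ and $\int_B|\eta'|\leq\frac1{10}\sup_B|\eta|$, so $B$ is a block. By \eqref{eq:tail}, $|\psi\psi'|\geq f/2$. Therefore $f<\varepsilon$ after $\calO(\log(1/\varepsilon))$ pieces.
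\end{proof}

In the next lemma, $\Pi$ is defined by \eqref{eq:Pi} for sequences of any length, and $C$ is absolute.

\begin{lemma}\label{lem:exchange}
Suppose a block $B$ contains $m\geq2$ points of the MIW sequence.
\begin{itemize}
\item[(a)] The $m+1$ gaps adjacent to these points have lengths between $|B|/(2m)$ and $4|B|/m$.
\item[(b)] Keeping the first and last of these points fixed, we can replace the $m$ points by $m+1$ points of $B$ so that $\log\Pi$ changes by at least $\log(P(B)/m)-1-C/m$.
\item[(c)] If $m\geq3$, we can likewise replace them by $m-1$ points so that $\log\Pi$ changes by at least $-\log(P(B)/m)+1-C/m$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:MIW}, the reciprocals of the $m+1$ gaps differ from each other by at most $m/(4|B|)$. The largest is at least $(m-1)/|B|\geq m/(2|B|)$. Since the gaps cover $B$, the smallest is at most $(m+1)/|B|\leq3m/(2|B|)$. This proves (a).

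Let $\lambda(x,y)=\log\big((y-x)\sqrt{f(x)f(y)}\big)$, so that
\[
\log\Pi=\sum_{n=1}^{N-1}\lambda(x_n,x_{n+1})+\tfrac12\log\big(f(x_1)f(x_N)\big).
\]
Take $x<y$ in $B$. On $[x,y]$, the function $\log f$ is within $(y-x)\int_x^y|\eta'|$ of its linear interpolant. The exponential of the interpolant has integral $e^{\lambda(x,y)}\sinh(z)/z$, for some $|z|\leq(y-x)/|B|$. Hence
\[
\big|\lambda(x,y)-\log P([x,y])\big|\leq(y-x)\int_x^y|\eta'|+\frac{(y-x)^2}{|B|^2}.
\]
For non-overlapping subintervals of $B$ of length at most $4|B|/m$, these errors sum to at most $8/m$.

Let $B'$ be the interval from the first to the last point in $B$. By (a), $\log(P(B)/P(B'))=\calO(1/m)$. Put $k=m-1$ and $\Psi(k)=k\log(P(B')/k)$. By Jensen's inequality, the $k$ cells in $B'$ contribute at most $\Psi(k)+8/m$ to $\log\Pi$. Now divide $B'$ instead into $k\pm1\geq m/3$ cells of equal probability. These have length at most $3e^{1/4}|B|/m\leq4|B|/m$, and so they contribute at least $\Psi(k\pm1)-8/m$. Since
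\[
\Psi(k\pm1)-\Psi(k)=\pm\big(\log(P(B)/m)-1\big)+\calO(1/m),
\]
we obtain (b) and (c).
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}
Removing $x_n$ from the sequence divides $\Pi$ by $f(x_n)/(\zeta_{n-1}+\zeta_n)$. By the same formula, inserting a point $y$ at distance at least $d>0$ from all other points multiplies $\Pi$ by at least $f(y)d/2$. If $x_n,y\in R$, doing both preserves the allocation. So maximality gives
\begin{equation}\label{eq:move}
\tfrac12f(y)\,\min_i|y-x_i|\leq\frac{f(x_n)}{\zeta_{n-1}+\zeta_n},\qquad x_n,y\in R.
\end{equation}

If $1\leq n<N$ and $x_{n+1}\geq L$, then $\zeta_n=-\sum_{i>n}\eta(x_i)\geq1$ by \eqref{eq:tail}. The same bound holds if $x_n\leq-L$. Thus all finite gaps are at most $\max(1,2L)$. In a fixed compact subinterval of $R$, we can find $y$ at distance at least $c/N$ from every $x_i$. So \eqref{eq:move} shows that $f(x_n)\geq c_0/N$ for all $x_n\in R$. We take the same $c_0>0$ for all regions.

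By Lemma \ref{lem:cover}, $\{x\in R:f(x)\geq c_0/N\}$ lies in an interval $S\subset R$ that is a disjoint union of $\calO(\log N)$ blocks. This interval contains all points of the sequence in $R$, and $P(R\setminus S)=\calO(1/N)$ by \eqref{eq:tail}. Fix $t\in R$. If $t$ is interior to one of the blocks, cut that block at $t$.

Let $m_B$ be the number of points in a block $B$ of this partition, and let $B_*$ be a block with the most points. Since $R$ contains $NP(R)+\calO(1)$ points, $m_{B_*}\geq3$ for large $N$. Put $\Lambda=m_{B_*}/P(B_*)$. We claim that, with an absolute constant $C$,
\begin{equation}\label{eq:count}
|m_B-\Lambda P(B)|\leq C\quad\text{for every block $B$ of the partition.}
\end{equation}

If $m_B\leq2$, some $y\in B$ is at distance at least $|B|/6$ from every $x_i$. Apply \eqref{eq:move} with this $y$ and any $x_n\in B_*$. By Lemma \ref{lem:exchange}(a), we get $\Lambda P(B)\leq24e^{1/2}$.

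If $m_B\geq3$ and $B\neq B_*$, use Lemma \ref{lem:exchange}(b) in one of $B,B_*$ and Lemma \ref{lem:exchange}(c) in the other. The two changes involve different cells, and together they preserve the allocation, so they cannot increase $\Pi$. Doing this in both directions, and recalling that $m_B\leq m_{B_*}$, we find
\[
\Big|\log\frac{\Lambda P(B)}{m_B}\Big|\leq\frac{2C}{m_B}.
\]
This proves \eqref{eq:count}, after enlarging $C$.

Summing \eqref{eq:count} over all blocks gives $NP(R)=\Lambda P(S)+\calO(\log N)$, and so $\Lambda=N+\calO(\log N)$. Summing over the blocks to the left of $t$, and using $D\leq\frac12$, then gives $|n(t)-NF(t)|=\calO(\log N)$, uniformly in $t$. This is the Kolmogorov bound.

Finally, let $T=\max\big(L,\sup\{|x|:f(x)\geq c_0/N\}\big)$. All points of the sequence lie in $[-T,T]$, and $T=o(\log N)$ by Lemma \ref{lem:shape}(b). By \eqref{eq:tail}, both $\int_{-\infty}^{-T}F$ and $\int_T^\infty(1-F)$ are at most $c_0/N$. Hence
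\[
d_1(Q,P)\leq2T\dK(Q,P)+\frac{2c_0}N=o\Big(\frac{(\log N)^2}{N}\Big).\tag*{\qed}
\]

\section{Proof of Theorem \ref{thm:lower}: Optimality of the general rates}\label{sec:lower}
In this section, $c$ and $C$ denote absolute constants. Note that the proofs in Section \ref{sec:exist} apply to any smooth log-concave density that is positive on an interval and vanishes at its ends.

\begin{lemma}\label{lem:mass}
Let $(x_n)_{n=1}^N$ be an MIW sequence of such a density. Then $c/N\leq P([x_n,x_{n+1}])\leq C/N$ for $1\leq n<N$. Also, $F(x_1)\leq C/N$ and $1-F(x_N)\leq C/N$.
\end{lemma}

\begin{proof}
For $1<n<N$, concavity and \eqref{eq:MIW} give
\[
\log\frac{f(x_{n+1})}{f(x_n)}\leq\eta(x_n)\Delta_n=1-\frac{\Delta_n}{\Delta_{n-1}}\leq\log\frac{\Delta_{n-1}}{\Delta_n}.
\]
So $f(x_{n+1})\Delta_n$ is nonincreasing in $n$. By reflection, $f(x_n)\Delta_n$ is nondecreasing. By Lemma \ref{lem:gaps}(b), both are within a factor $e$ of $P([x_n,x_{n+1}])$. Hence any two cells have probabilities within a factor $e^2$ of each other. By \eqref{eq:mills}, $F(x_1)\leq f(x_1)/\eta(x_1)=f(x_1)\Delta_1$, and similarly at the right end. The lemma follows since the total mass is $1$.
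\end{proof}

\subsection{The construction}
We will build a smooth function $\eta$, equal to $-x$ on $[-3,\infty)$, with $\eta(x)\to\infty$ as $x\to-\infty$ and
\begin{equation}\label{eq:adm}
\eta>0,\qquad-\tfrac14\eta^2\leq\eta'<0\qquad\text{on }(-\infty,-3].
\end{equation}
Let $f$ be the probability density with $f'/f=\eta$, and let $V=2\eta'+\eta^2$. Then $V\geq\eta^2/2$ on $(-\infty,-3]$ and $V=x^2-2$ on $[-3,\infty)$, so $V$ is smooth and confining. Its ground state is $\sqrt f$, with $E=0$. Since $\eta$ is strictly decreasing, there is exactly one MIW sequence for each $N$.

We define $\eta$ in stages, from right to left. Suppose it is defined on $[s,\infty)$, where $s\leq-3$, and put $M=\eta(s)$. Let $L$ be large, depending on the earlier stages, and let $t=s-L$.

\medskip\noindent{\bf A reference density.}
The derivative bounds in \eqref{eq:adm} say that $0<(1/\eta)'\leq\frac14$. Extend $\eta$ smoothly to $[t,s]$ subject to this, so that $(1/\eta)'=\frac18$ near $t$ and $\int_t^s(1/\eta)'\leq1/(2M)$. Then $M\leq\eta\leq2M$ on $[t,s]$. Let $a=t-8/\eta(t)$. Define $\eta_0=\eta$ on $[t,\infty)$, and $\eta_0(x)=8/(x-a)$ on $(a,t]$.

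Let $f_0$ be the probability density on $(a,\infty)$ with $f_0'/f_0=\eta_0$, and let $F_0$ be its distribution function. We have $F_0(t)=f_0(t)(t-a)/9$, and $f_0(s)$ is bounded above and below independently of $L$. So $-\log F_0(t)$ lies between $ML$ and $2ML$, up to an error bounded in $L$. Choose $N=\lceil F_0(t)^{-2}\rceil$. For large $L$,
\begin{equation}\label{eq:NL}
ML\leq\log N\leq5ML .
\end{equation}

Let $(x_n)_{n=1}^N$ be the MIW sequence of $f_0$, and let $m$ be the number of its points in $(a,t)$. By Lemma \ref{lem:mass}, $m\geq c\sqrt N$. Put $b_n=(x_n-a)/\Delta_n$. Multiplying \eqref{eq:MIW} by $x_n-a$ gives $b_1=8$ and $b_n=b_{n-1}+9$ for $1<n\leq m$. Thus
\begin{equation}\label{eq:power}
\frac{\Delta_n}{x_n-a}=\frac1{9n-1},\qquad1\leq n\leq m .
\end{equation}

\noindent{\bf A second density with the same sequence.}
Fix a smooth nonzero function $\chi\geq0$, compactly supported in $(0,1)$, with $|\chi'|\leq1$. Define
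\[
\xi(x)=\sum_{n=1}^{m-1}\frac{\Delta_n}{(x_n-a)^2}\,\chi\Big(\frac{x-x_n}{\Delta_n}\Big),\qquad\eta_1=\eta_0+\xi .
\]
By \eqref{eq:power}, $|\xi'|\leq2/(x-a)^2$. On $(a,t]$ we therefore have $\eta_1\geq8/(x-a)$ and $-10\leq(x-a)^2\eta_1'\leq-6$. So $\eta_1$ satisfies \eqref{eq:adm} there. Let $f_1$ and $F_1$ be the corresponding density and distribution function. Since $\xi(x_n)=0$ for all $n$, the sequence $(x_n)$ is also the MIW sequence of $f_1$.

We have $f_1=(1-\gamma)^{-1}f_0\exp(-\int_x^\infty\xi)$, where
\[
\gamma=\int f_0(x)\Big(1-e^{-\int_x^\infty\xi}\Big)\,dx .
\]
By \eqref{eq:power}, the $n$th term of $\xi$ has integral at least $c/n^2$. Hence $\int_x^\infty\xi\geq c/n$ when $x\in[x_n,x_{n+1}]$ and $n\leq m/4$. By Lemma \ref{lem:mass},
\[
\gamma\geq\sum_{n\leq m/4}\frac{c}{nN}\geq c\,\frac{\log N}{N}.
\]

For $x\geq t$, we have $1-F_1(x)=(1-F_0(x))/(1-\gamma)$. Moreover, $F_0(-3)\leq\frac12$: the mass to the left of $-3$ is at most $f_0(-3)/3$, while $[-3,0]$ has mass at least $3f_0(-3)$. Therefore $F_0-F_1\geq\gamma/2$ on $[t,s]$. By the triangle inequality, for some $i\in\{0,1\}$,
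\begin{equation}\label{eq:bad}
\frac1L\int_t^s\Big|\frac{n(x)}N-F_i(x)\Big|\,dx\geq\frac\gamma4 .
\end{equation}
Set $\eta=\eta_i$ on $[x_1,\infty)$, and begin the next stage with $x_1$ in place of $s$. By \eqref{eq:power}, $(x_m-a)/(x_1-a)\to\infty$ as $L\to\infty$. So we may assume $\eta(x_1)\geq2M$. The stages then exhaust $\R$, and $\eta\to\infty$ at $-\infty$.

\subsection{Conclusion}
Consider any stage. Later stages do not change $\eta$ on $[x_1,\infty)$. So $(x_n)_{n=1}^N$ is the MIW sequence of the final density $f$, and $f$ is proportional to $f_i$ on $[x_1,\infty)$. By Lemma \ref{lem:mass}, both $F(x_1)$ and $F_i(x_1)$ are at most $C/N$. It follows that $|F-F_i|\leq C/N$. With \eqref{eq:bad} and \eqref{eq:NL}, for large $L$ we obtain
\[
\dK(Q,P)\geq c\,\frac{\log N}N,\qquad d_1(Q,P)\geq cL\,\frac{\log N}N\geq\frac{c}{5M}\frac{(\log N)^2}N .
\]
The number $M$ is fixed before $L$ is chosen, and $N\to\infty$ with $L$. So at each stage we may take $L$ large enough that $\varepsilon_N\leq c/(5M)$, and that $N$ exceeds its values at earlier stages. This proves Theorem \ref{thm:lower}. \qed

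\appendix
\section{Properties of higher energy functions}\label{sec:app}
Let $f=\psi^2$ be a higher energy function. The zeros of $\psi$ are simple, by uniqueness for \eqref{eq:Sch}. Hence $(x-r)\eta(x)\to2$ at each zero $r$.

\begin{lemma}\label{lem:ric}
Let $x\in I$ and $\kappa>0$. If $V-E\geq\kappa^2$ on $(x,\beta)$, then $\psi$ has no zero in $[x,\beta)$ and $\eta(x)\leq-\kappa$. If $V-E\geq\kappa^2$ on $(\alpha,x)$, then $\psi$ has no zero in $(\alpha,x]$ and $\eta(x)\geq\kappa$.
\end{lemma}

\begin{proof}
We prove the first statement; the second follows by reflection. On $[x,\beta)$, we have $f''=2(\psi')^2+\frac12(V-E)f\geq0$. As $f\to0$ at $\beta$, it is nonincreasing there. Since zeros are isolated, it follows that $f>0$ and $\eta\leq0$ on $[x,\beta)$.

Suppose $\eta(x)>-\kappa$. By \eqref{eq:ric}, $\eta$ then increases on $[x,\beta)$, with $2\eta'\geq\kappa^2-\eta(x)^2>0$. If $\beta=\infty$, this contradicts $\eta\leq0$. If $\beta<\infty$, then $\eta$ is bounded on $[x,\beta)$, which contradicts $f\to0$.
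\end{proof}

\begin{lemma}\label{lem:shape}
\leavevmode
\begin{itemize}
\item[(a)] If $V$ is single-well, then $\eta$ is nonincreasing on each region.
\item[(b)] At an infinite end of $I$, $f$ decays at least exponentially. If $V$ is confining, it decays faster than every exponential.
\item[(c)] Let $V$ have finitely many wells. For all but finitely many $\ell$, $\eta$ is nonincreasing on each region. For every $\ell$, each region $(a,b)$ contains points $a'<b'$ with $f(a')=f(b')$ and the following property: on each of $(a,a']$ and $[b',b)$, $V$ is monotone and $\eta$ is nonincreasing, with $\eta>0$ on the first interval and $\eta<0$ on the second.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose $V\geq V(x)$ on $(x,\beta)$ or on $(\alpha,x)$. Then $\eta(x)^2\geq V(x)-E$. This is trivial if $V(x)\leq E$, and it is Lemma \ref{lem:ric} otherwise. By \eqref{eq:ric}, $\eta'\leq0$ at almost every such $x$. For a single-well potential, every $x\neq x_*$ is of this kind, which proves (a).

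For single-well $V$, (b) follows from (a), because $f$ is then log-concave near the ends of $I$ and tends to zero. For confining $V$, it follows from Lemma \ref{lem:ric}.

For (c), choose $L$ so that $V$ is monotone on $(-\infty,-L)$ and on $(L,\infty)$. The first paragraph gives $\eta'\leq0$ for $|x|>L$, whatever the value of $E$. If $E\geq\sup_{[-L,L]}V$, which holds for all large $\ell$, then \eqref{eq:ric} gives $\eta'\leq0$ on $[-L,L]$ as well. For any $\ell$, \eqref{eq:ric} gives $\eta'<0$ near each zero of $\psi$, and $V$ is monotone on a small interval to either side of that zero. So $f$ tends monotonically to $0$ at both ends of each region, and we may choose $a',b'$ near the ends with $f(a')=f(b')$.
\end{proof}

\end{document}
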